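\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\for}{\breve f^{\,or}}

\title{Sharp Limits of Nonparametric Bayesian Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how finely a sample can be split before an average of local Gaussian process posteriors stops reproducing the posterior of the whole sample. The setting is the random design regression model of Shang, Hao and Cheng, with $N$ observations, $s$ subsets and prior variances of order $\nu^{-p}$, $p>2$. We show that
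$\eta=s^{(p-1)/(2p)}N^{-(p-2)/(2p)}$
is the exact order of the error in their uniform Gaussian approximation theorem. We then correct their aggregation by leave-one-out residuals. The resulting measure is within $O(\eta)$ of the full-data posterior in total variation, and for large $s$ no rule centered at a sum of local statistics attains a smaller order. The threshold for both approximations is $s=o(N^{(p-2)/(p-1)})$. The corrected credible balls and intervals keep their frequentist coverage for every $s=o(N)$, whereas the uncorrected mean loses the minimax rate beyond $s\asymp N^{2/3}$.
\end{abstract}

\section{Introduction}

When a sample is too large for one processor, a simple remedy is to split it at random into $s$ subsets, analyze them separately, and average. The cost falls as $s$ grows, so one wants to know the largest $s$ at which the statistical answer is unchanged. For point estimation this is well understood \cite{ZDW,SC17,LSC}. The average of local smoothing splines of order $r$ is minimax for $s=o(N^{2r/(2r+1)}/\log N)$ under random design \cite{LSC}, and the exponent is known to be critical under an equally spaced design \cite{SC17}. Related work uses bias correction \cite{GSW}, unlabeled data \cite{CLZ} or further rounds of communication \cite{LWZ}.

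Less is known about posterior distributions. Szab\'o and van Zanten \cite{SvZ} compare distributed methods in the white noise model, where no loss arises from a random design. In regression, Shang, Hao and Cheng \cite{SHC} use a Gaussian process prior with smoothness parameters $m$ and $\beta$. Put $p=2m+\beta$. Their Theorem 4.1, which builds on \cite{SC18}, approximates all $s$ local posteriors by explicit Gaussian processes with total variation error
\begin{equation}\label{old}
O_P\big(\sqrt s\,N^{-(p-5+1/(2m))/(2p)}(\log N)^{5/2}\big),
\end{equation}
provided that $m>1+\sqrt3/2$, $1<\beta<2m+1/(2m)-1$ and $s=o(N^{(\beta-1)/p})$. Their aggregated credible sets require further restrictions on $s$. Risk bounds for Wasserstein barycenters of local posteriors are given in \cite{GLSS}. Hadji, Hesselink and Szab\'o \cite{HHS} prove optimal contraction, and coverage of inflated credible balls, for $p\ge4$ and $s=o(N^{(p-4)/(2p-2)})$. These are sufficient conditions, and they leave two questions open. What is the true range of the Gaussian approximation? For which $s$ can any average reproduce the full-data posterior as a measure?

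Both questions are answered here by the single quantity
\begin{equation}\label{eta}
\eta=s^{\frac{p-1}{2p}}N^{-\frac{p-2}{2p}}.
\end{equation}
Specifically, Theorem \ref{thm:ga} replaces \eqref{old} by matching upper and lower bounds of order $\eta$, for all $m>1/2$ and $1<\beta\le2m+1$. Theorem \ref{thm:tv} gives an aggregated posterior within $O(\eta)$ of the full-data posterior in total variation, and shows that this order is optimal among all averaging rules. We know of no earlier sharp result of either kind. For credible sets, it is enough that the subset size tends to infinity, however slowly.

The aggregated posterior comes from a leave-one-out correction of the rule in \cite{SHC}. The ingredients of this correction are familiar. Subtracting a pilot estimate to remove design noise is classical in series estimation \cite{EP}. Leave-one-out control variates appear in \cite{LPSZ}, and the deletion formula is that of \cite{CW}. Our variance calculation is a stability argument of the kind used for cross-validation \cite{KKV}. Comparison of a posterior with a population version of it is used in \cite{SC18,YBP,HHS}, and the accuracy of parametric averaging is studied in \cite{RN}.

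Section \ref{sec:ill} illustrates the procedure, Section \ref{sec:frame} sets out the general framework, and Section \ref{sec:main} states the results. All proofs are in the Appendix.

\section{Leave-One-Out Aggregation: An Illustration}\label{sec:ill}

\subsection{A periodic model}

Let $Y_i=f(X_i)+\epsilon_i$, $i\le N$, with $X_i$ uniform on $[0,1]$ and standard normal errors. Split the indices into sets $I_1,\dots,I_s$ of size $n=N/s$, independently of the data. Write $\D_j$ for the data in $I_j$ and $\D$ for all the data. Expand $f=\sum_\nu f_\nu\varphi_\nu$ in the trigonometric basis. For a basis function of frequency $l\ge1$, set $\rho_\nu=(2\pi l)^{2m}$ and $\tau_\nu^2=(2\pi l)^{p}$. For the constant, set $\rho_1=0$ and $\tau_1^2=1$. On each subset the $f_\nu$ have independent priors $N(0,1/(\tau_\nu^2+n\lambda\rho_\nu))$. Denote the mean and covariance function of the $j$-th posterior by $\breve f_j$ and $\Sigma_j$, and put
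\[
q_{k,\nu}=k+\tau_\nu^2+k\lambda\rho_\nu,\qquad k\in\{n,N\}.
\]

\subsection{The aggregation procedure}

\begin{enumerate}[(1)]
\item \emph{Deletion.} For $i\in I_j$, let $\breve f^{-i}$ be the posterior mean from $\D_j$ with observation $i$ removed, and let $r_i=Y_i-\breve f^{-i}(X_i)$. No refitting is needed, since
\begin{equation}\label{loo}
r_i=\frac{Y_i-\breve f_j(X_i)}{1-\Sigma_j(X_i,X_i)},\qquad \breve f^{-i}=\breve f_j-r_i\,\Sigma_j(X_i,\cdot).
\end{equation}
\item \emph{Local summary.} Subset $j$ reports $M_{j,\nu}=\sum_{i\in I_j}\{\breve f^{-i}_\nu+r_i\varphi_\nu(X_i)\}$, $\nu\ge1$.
\item \emph{Aggregated posterior.} Let $\bar P$ be the law of $\bar f+W_N$, where
\begin{equation}\label{agg}
\bar f=\sum_\nu\frac{\sum_{j}M_{j,\nu}}{q_{N,\nu}}\,\varphi_\nu,\qquad W_k=\sum_\nu\frac{Z_\nu}{\sqrt{q_{k,\nu}}}\,\varphi_\nu,
\end{equation}
and the $Z_\nu$ are independent standard normal variables.
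\end{enumerate}

If $\breve f^{-i}$ is replaced by $\breve f_j$ in $M_{j,\nu}$ and in $r_i$, the normal equations turn $M_{j,\nu}$ into $q_{n,\nu}\breve f_{j,\nu}$. The center then becomes the aggregated mean of \cite{SHC},
\begin{equation}\label{oldmean}
\breve f_{N,\lambda}=\sum_\nu\frac{q_{n,\nu}}{q_{N,\nu}}\sum_j\breve f_{j,\nu}\,\varphi_\nu .
\end{equation}
In that version each observation is used both to fit the curve and to form its own residual. This causes a bias that averaging does not reduce. After deletion, $M_{j,\nu}$ is exactly unbiased for $nf_\nu$. Table \ref{tab} shows the resulting ranges of $s$ in the example used in \cite{SHC}.

\begin{table}[ht]
\centering
\caption{Admissible $s$ for $m=\beta=2$, with logarithmic factors omitted in the middle column. A star marks a range proved to be sharp. In the last four rows, the right column refers to the center $\bar f$, and sharpness is among averaging rules.}\label{tab}
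\medskip
\begin{tabular}{lll}\hline
Property&Range in \cite{SHC}&This paper\\\hline
Uniform Gaussian approximation&$o(N^{1/6})$&$o(N^{4/5})^*$\\
Minimax rate of $\breve f_{N,\lambda}$&$o(N^{1/32})$&$O(N^{2/3})^*$\\
Full posterior recovered in total variation&not treated&$o(N^{4/5})^*$\\
Nominal posterior mass of the $L^2$ ball&$o(N^{1/32})$&$o(N^{9/10})^*$\\
Frequentist coverage of the $L^2$ ball&$o(N^{1/32})$&$o(N)$\\
Mass and coverage of weak balls and intervals&$o(N^{1/96})$&$o(N)$\\\hline
\end{tabular}
\end{table}

\section{A Framework for General Designs}\label{sec:frame}

Let $Y_i=f_0(X_i)+\epsilon_i$, where the $X_i$ are i.i.d.\ with known law $\pi$ and the $\epsilon_i$ are i.i.d.\ $N(0,1)$, independent of the design. Let $\{\varphi_\nu\}$ be an orthonormal basis of $L^2(\pi)$, whose norm is written $\|\cdot\|_2$. Throughout,
\[
m>1/2,\qquad 1<\beta\le2m+1,\qquad p=2m+\beta,\qquad 0\le\lambda\le CN^{-2m/p},
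\]
and the basis and the numbers $\rho_\nu\ge0$, $\tau^2_\nu>0$ satisfy
\[
\text{Condition ({\bf E}):}\quad \sup_{\nu,x}|\varphi_\nu(x)|<\infty,\quad \inf_x\sum_{\nu\le d}\varphi_\nu(x)^2\ge cd\ \text{ for large }d,\quad 1+\rho_\nu\asymp\nu^{2m},\quad\tau_\nu^2\asymp\nu^p .
\]
This holds in Section \ref{sec:ill}. It also holds for the Sobolev eigensystem used in \cite{SHC}, with a design density bounded away from zero and infinity; see Section \ref{app:pre}. As in \cite{SC18}, the coordinates in the null space of the penalty receive fixed positive prior variances. The choice $\lambda=0$ covers series priors with variances of order $\nu^{-p}$ for every $p>2$.

Put $\Lambda_{k,\nu}=\tau_\nu^2+k\lambda\rho_\nu$ and $q_{k,\nu}=k+\Lambda_{k,\nu}$. Under the prior $\Pi_k$, the coefficients are independent $N(0,1/\Lambda_{k,\nu})$. The local posteriors $P(\cdot|\D_j)$ use $\Pi_n$. The \emph{oracle} posterior $P(\cdot|\D)$ uses $\Pi_N$ and has mean $\for$. Formulas \eqref{loo}--\eqref{oldmean} apply unchanged. The truth satisfies
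\[
\text{Condition ({\bf S}):}\qquad f_0\in\cF=\Big\{f:\sum_\nu\nu^{p-1}f_\nu^2\le B^2\Big\}
\]
for a fixed $B>0$. For $k\in\{n,N\}$, define
\[
d_k=k^{1/p},\qquad\delta_k=d_k/k,\qquad\kappa_k=k\delta_k^2=k^{-(p-2)/p},\qquad\|g\|_{(k)}^2=\sum_\nu q_{k,\nu}g_\nu^2 .
\]
Here $d_k$ is the effective dimension and $\delta_k$ is the squared minimax rate over $\cF$. The quantity \eqref{eta} satisfies
\begin{equation}\label{etaid}
\eta^2=N\delta_N\delta_n=\kappa_n s^{1/p}=\kappa_Ns^{(p-1)/p}.
\end{equation}
Positive constants $c,C$ may change from line to line and never depend on $N$, $s$ or $f_0\in\cF$. All statements are for sufficiently large $N$. The symbols $\E$ and $\Prb$ refer to sampling under $f_0$.

\section{Main Results}\label{sec:main}

\subsection{A sharp uniform Gaussian approximation theorem}\label{sec:ga}

Let $\widehat f_j$ be the smoothing spline that minimizes $\sum_{i\in I_j}(Y_i-f(X_i))^2+n\lambda\sum_\nu\rho_\nu f_\nu^2$. The Gaussian approximation $P_{0j}$ of \cite{SHC} is the law of $\widetilde f_j+W_n$, where $\widetilde f_{j,\nu}=n(1+\lambda\rho_\nu)\widehat f_{j,\nu}/q_{n,\nu}$.

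\begin{Theorem}\label{thm:ga}
Suppose that $\lambda\asymp N^{-2m/p}$ and $s\le N^{(p-1)/p}(\log N)^{-2}$. For every $f_0\in\cF$,
\[
c\min(\eta,1)\le\E\,\TV\big(P(\cdot|\D_1),P_{01}\big)\le\E\max_{j\le s}\TV\big(P(\cdot|\D_j),P_{0j}\big)\le C\min(\eta,1).
\]
\end{Theorem}

The assumed range of $s$ includes every $s$ for which $\eta$ is bounded. Within this range, the approximation holds if and only if $s=o(N^{(p-2)/(p-1)})$. The maximum over subsets costs no logarithmic factor. Even for $s=1$, the rate $N^{-(p-2)/(2p)}$ improves on \eqref{old} by a power of $N$.

\subsection{Aggregated posterior means}\label{sec:mean}

By a linear functional we mean $F(f)=\sum_\nu F_\nu f_\nu$, with $(F_\nu)$ bounded and not identically zero. Point evaluations and integrals are examples. Let $\theta_F^2=\sum_\nu F_\nu^2/q_{N,\nu}$, the variance of $F(W_N)$.

\begin{Theorem}\label{thm:mean}
(a) For every $1\le s\le N$, every $f_0\in\cF$ and every linear functional $F$,
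\[
\E\|\bar f-\for\|_{(N)}^2\le C\eta^2,\qquad \E|F(\bar f-\for)|^2\le C\kappa_n\theta_F^2,\qquad\E\|\bar f-f_0\|_2^2\le C\delta_N ,
\]
where $C$ does not depend on $F$.

(b) There is a constant $n_0$ such that, for $n\ge n_0$,
\[
\sup_{f_0\in\cF}\E\|\breve f_{N,\lambda}-f_0\|_2^2\asymp\delta_N+\delta_n^3 .
\]
Hence, for such $n$, the uncorrected mean is minimax if and only if $s=O(N^{2/3})$.
\end{Theorem}

The exponent $2/3$ does not depend on the smoothness. The third bound in (a) would be easy on its own, since for known $\pi$ a projection estimator is minimax for every $s$. The first two bounds say more: $\bar f$ follows the oracle mean on the observed sample.

\subsection{The aggregated posterior and the limit of averaging}\label{sec:tv}

An \emph{averaging rule} is a data-dependent probability measure $\widehat P$ on $L^2(\pi)$ that is symmetric about a center of the form
\[
\widehat g=\sum_{j=1}^sg_j(\D_j).
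\]
The $g_j$ are arbitrary measurable maps into $L^2(\pi)$. They may be nonlinear, and may depend on $N$, $s$, $\pi$, $B$ and the prior. The shape of $\widehat P$ may depend on all the data. The class contains $\bar P$ and any Gaussian measure centered at \eqref{oldmean}. It also contains the two methods of \cite{HHS}, which average local draws or take the Wasserstein barycenter of the local Gaussian posteriors.

\begin{Theorem}\label{thm:tv}
(a) For every $1\le s\le N$ and $f_0\in\cF$, $\ \E\,\TV(\bar P,P(\cdot|\D))\le C\min(\eta,1)$.

(b) There are constants $s_0$ and $c>0$ such that the following holds for $s_0\le s\le N$. For every averaging rule there is an $f_0\in\cF$ with
\begin{equation}\label{lb}
\Prb\big(\sqrt N\|\widehat g-\for\|_2\ge c\eta\big)\ge c,\qquad\E\,\TV\big(\widehat P,P(\cdot|\D)\big)\ge c\min(\eta,1).
\end{equation}
\end{Theorem}

Thus an averaging rule can recover the oracle posterior in total variation, uniformly over $\cF$, if and only if $s=o(N^{(p-2)/(p-1)})$. In this range $\bar P$ and the oracle assign asymptotically the same mass to all sets, including sets chosen from the data. Some lower bound on $s$ is needed in (b), because the oracle is itself an averaging rule when $s=1$.

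The form of $\eta$ has a simple explanation. In each of $d_N$ directions, the oracle cancels the fluctuation of $\sum_i\varphi_\nu(X_i)f_0(X_i)$ caused by the design. A subset can do this only to the squared accuracy $\delta_n$ with which it knows $f_0$. The total is $d_N\delta_n=\eta^2$.

\subsection{Aggregated credible region in strong topology}\label{sec:strong}

Particular credible sets remain valid well beyond the threshold of Theorem \ref{thm:tv}. We take their radii from $W_N$, in the spirit of the asymptotic construction in \cite[Section 4.6]{SHC}, so no local sampling is required. In Sections \ref{sec:strong}--\ref{sec:lin} we assume $\beta<2m$, which includes the whole range of \cite{SHC}. We fix $\alpha\in(0,1)$ and write $z_\alpha=\Phi^{-1}(1-\alpha)$, where $\Phi$ is the standard normal distribution function.

Let $r_N(\alpha)\asymp\delta_N^{1/2}$ be the $(1-\alpha)$-quantile of $\|W_N\|_2$, and let $R_N(\alpha)=\{f:\|f-\bar f\|_2\le r_N(\alpha)\}$.

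\begin{Theorem}\label{thm:strong}
(a) If $s=o(N)$, then $\Prb(f_0\in R_N(\alpha))\to1$ for each $f_0\in\cF$.

(b) If $s=o(N^{1-1/(2p-2)})$, then $P(R_N(\alpha)|\D)=1-\alpha+o_P(1)$ for each $f_0\in\cF$.

(c) Suppose $s\ge c'N^{1-1/(2p-2)}$ for some $c'>0$. There is a $c>0$, depending also on $c'$ and $\alpha$, such that every averaging rule admits an $f_0\in\cF$ for which
\[
\Prb\big\{P(\|f-\widehat g\|_2\le r_N(\alpha)\,|\,\D)\le1-\alpha-c\big\}\ge c .
\]
\end{Theorem}

\subsection{Aggregated credible region in weak topology}\label{sec:weak}

Following \cite{CN,SC18,SHC}, let $\|g\|_\omega^2=\sum_\nu\omega_\nu g_\nu^2$, where $0<\omega_\nu\le C/\nu$ and $\sum_\nu\omega_\nu<\infty$. Let $R_N^\omega(\alpha)$ be the $\|\cdot\|_\omega$-ball about $\bar f$ whose radius is the $(1-\alpha)$-quantile of $\|W_N\|_\omega$.

\begin{Theorem}\label{thm:weak}
If $s=o(N)$ and $f_0\in\cF$, then $P(R_N^\omega(\alpha)|\D)=1-\alpha+o_P(1)$ and $\Prb(f_0\in R_N^\omega(\alpha))\to1-\alpha$.
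\end{Theorem}

\subsection{Aggregated credible interval for a linear functional}\label{sec:lin}

Let $CI_N^F(\alpha)=\{f:|F(f)-F(\bar f)|\le z_{\alpha/2}\theta_F\}$.

\begin{Theorem}\label{thm:lin}
If $s=o(N)$ and $f_0\in\cF$, then $P(CI_N^F(\alpha)|\D)=1-\alpha+o_P(1)$. If also $\sum_\nu\nu^pf_{0,\nu}^2<\infty$, then $\liminf_N\Prb(f_0\in CI_N^F(\alpha))\ge1-\alpha$. The coverage tends to $1-\alpha$ when, in addition, $\sum_\nu F_\nu^2<\infty$.
\end{Theorem}

The extra smoothness assumption is Condition ({\bf S}$'$) of \cite{SHC}. Their Condition ({\bf F}) is needed only through the boundedness of $(F_\nu)$.

\section{Conclusions}

The subset size that averaging needs depends on the goal. The whole posterior needs $n\gg N^{1/(p-1)}$, the posterior mass of an $L^2$ ball needs $n\gg N^{1/(2p-2)}$, and $n\to\infty$ suffices for frequentist coverage. One explicit procedure meets all three requirements, and the first two cannot be weakened by any averaging rule.

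As in the theory of \cite{SHC}, we take the design law, the noise variance and the smoothness as known. The spline results of \cite{LSC} do not need the design law. Our lower bound does not cover methods that invert a pooled Gram matrix, communicate more than once, or split the data by location.

\appendix
\section{APPENDIX}

\subsection{Preliminaries}\label{app:pre}

We identify functions with their coefficient sequences and write $\varphi(x)=(\varphi_\nu(x))_\nu$, so that $\E\{\varphi(X)g(X)\}=g$. The symbol $\|\cdot\|$ denotes a Hilbert norm or an operator norm, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. The identity operator is written $1$.

\paragraph{Condition (E) for the Sobolev eigensystem.}
Boundedness of the eigenfunctions, the order of $\rho_\nu$, and the identity $\int(g^{(m)})^2=\sum\rho_\nu g_\nu^2$ are given by \cite[Proposition 2.2]{SC13}. For the remaining bound, take a smooth bump $g$ of width $1/d$ with $g(x)=1$. Then $\sum(1+d^{-2m}\rho_\nu)g_\nu^2\le C/d$, so Cauchy--Schwarz gives $\sum\varphi_\nu(x)^2/(1+d^{-2m}\rho_\nu)\ge cd$. The terms with $\nu>Ld$ contribute at most $CL^{1-2m}d$. A large fixed $L$ completes the argument.

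\paragraph{Standard inequalities.}
Let $V_1,\dots,V_k$ be independent centered random elements of a separable Hilbert space. Expanding the fourth power gives
\begin{equation}\label{four}
\E\Big\|\sum V_i\Big\|^4\le3\Big(\sum\E\|V_i\|^2\Big)^2+\sum\E\|V_i\|^4 .
\end{equation}
For i.i.d.\ summands and $a\ge2$, the Marcinkiewicz--Zygmund inequality gives $\E\|\sum V_i\|^a\le C_ak^{a/2}\E\|V_1\|^a$. Suppose also that $\|V_i\|\le L$, and put $v=k\E\|V_1\|^2$ and $\sigma^2=k\sup_{\|w\|=1}\E\langle w,V_1\rangle^2\le v$. Bousquet's inequality \cite{Bou} yields $\Prb(\|\sum V_i\|\ge2\sqrt v+\sigma\sqrt{2t}+2Lt)\le e^{-t}$. Therefore the largest norm among $s$ such sums has expectation at most
\begin{equation}\label{bous}
C\big(\sqrt v+\sigma\sqrt{\log2s}+L\log2s\big).
\end{equation}
For independent centered symmetric $d\times d$ matrices with $\|V_i\|\le L$ and $\|\sum\E V_i^2\|\le\sigma^2$, the matrix Bernstein inequality \cite[Theorem 1.4]{Tro} states that
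\begin{equation}\label{mb}
\Prb\Big(\Big\|\sum V_i\Big\|\ge t\Big)\le2d\exp\{-t^2/(2\sigma^2+2Lt/3)\}.
\end{equation}
We also use the Paley--Zygmund inequality, $\Prb(U\ge\E U/2)\ge(\E U)^2/(4\E U^2)$ for $U\ge0$.

\paragraph{Deterministic bounds.}
Let $Q_k$ and $\Lambda_k$ be diagonal with entries $q_{k,\nu}$ and $\Lambda_{k,\nu}$, and put $\psi_k(x)=Q_k^{-1/2}\varphi(x)$. Since $\lambda\rho_\nu\le C(\nu/d_k)^{2m}$,
\begin{equation}\label{q}
q_{k,\nu}\asymp k+\nu^p,\qquad\Lambda_{k,\nu}/q_{k,\nu}\le C\min(1,\nu/d_k)^{2m},\qquad\|\psi_k(x)\|^2\le C\delta_k .
\end{equation}
By ({\bf E}), also $\|\psi_k(x)\|^2\ge c\delta_k$ for large $k$. It follows from \eqref{q} that
\begin{equation}\label{emb}
\|g\|_2^2\le\|g\|_{(k)}^2/k,\qquad\|g\|_\infty^2\le C\delta_k\|g\|_{(k)}^2 .
\end{equation}
Let $b_k=Q_k^{-1}\Lambda_kf_0$. Because $4m\ge p-1>1$, Condition ({\bf S}) and Cauchy--Schwarz give
\begin{equation}\label{bias}
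\|b_k\|_2^2\le C\delta_k,\qquad\|b_k\|_\infty^2\le C\Big(\sum_\nu|b_{k,\nu}|\Big)^2\le C\sum_\nu\min(1,\nu/d_k)^{p-1}\nu^{1-p}\le C\kappa_k .
\end{equation}

\paragraph{The posteriors.}
For an index set $I$ with $k-2\le|I|\le k$, put
\[
\Delta_I=\sum_{i\in I}\psi_k(X_i)\psi_k(X_i)^\top-kQ_k^{-1},\qquad H_I=(1+\Delta_I)^{-1}.
\]
By conjugacy, the posterior under $\Pi_k$ from the observations in $I$ is Gaussian, with covariance and mean
\begin{equation}\label{post}
\Sigma_I=Q_k^{-1/2}H_IQ_k^{-1/2},\qquad\breve f_I=Q_k^{-1/2}H_I\sum_{i\in I}\psi_k(X_i)Y_i .
\end{equation}
Comparing the normal equations for $I$ and $I\setminus\{l\}$ gives
\begin{equation}\label{upd}
\breve f_I-\breve f_{I\setminus\{l\}}=\Sigma_I(X_l,\cdot)\{Y_l-\breve f_{I\setminus\{l\}}(X_l)\},
\end{equation}
which proves \eqref{loo}. We use the subscript $j$ for $(I,k)=(I_j,n)$. The symbols $\Delta$ and $H$ without a subscript refer to the full sample, with $k=N$.

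\begin{Lemma}\label{lem:tv}
Let $P=N(\mu,\Sigma_I)$. Then $\TV(P,N(\mu',Q_k^{-1}))\le2\|\Delta_I\|_\HS+\|\mu-\mu'\|_{(k)}$. If $\|\Delta_I\|\le1/2$ and $P'$ is symmetric about $\mu'$, then $\TV(P,P')\ge c\min(1,\|\mu-\mu'\|_{(k)})$.
\end{Lemma}

\begin{proof}
For the first claim we may assume $\|\Delta_I\|_\HS\le1/2$. The Kullback--Leibler divergence of $N(\mu,Q_k^{-1})$ from $P$ is $\frac12\sum\{t-\log(1+t)\}\le\frac12\|\Delta_I\|_\HS^2$, summed over the eigenvalues $t$ of $\Delta_I$. The divergence for the change of mean is $\frac12\|\mu-\mu'\|_{(k)}^2$. Apply Pinsker's inequality to each.

For the second claim, let $\ell(f)=\langle a,Q_k^{1/2}f\rangle$, where $a$ is a finitely supported unit vector with $\ell(\mu'-\mu)\ge0$. Under $P$ its variance is at most $2$. The set $\{\ell(f)\ge\ell(\mu')\}$ has $P'$-mass at least $1/2$ and $P$-mass at most $1-\Phi(\ell(\mu'-\mu)/\sqrt2)$. Take the supremum over $a$.
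\end{proof}

\begin{Lemma}\label{lem:mom}
For each fixed $a\ge2$, the $L^a(\Prb)$ norms of
\[
\|\Delta_I\|_\HS,\qquad\|H_I\|,\qquad\|\breve f_I-f_0\|_2,\qquad\|\breve f_I-f_0\|_\infty
\]
are at most $C_a$ times $\kappa_k^{1/2}$, $1$, $\delta_k^{1/2}$ and $\kappa_k^{1/2}$, respectively.
\end{Lemma}

\begin{proof}
The operator $\Delta_I$ is a sum of at most $k$ centered i.i.d.\ terms and one deterministic term, each of Hilbert--Schmidt norm at most $C\delta_k$. This gives the first bound. Since $p>2$, it follows that $\Prb(\|\Delta_I\|>1/2)$ decays faster than any power of $k$. Moreover $1+\Delta_I\succeq\Lambda_kQ_k^{-1}\succeq c/k$, so $\|H_I\|\le Ck$ always. This gives the second bound.

Using $\Lambda_k(f_0-b_k)=kb_k$ in \eqref{post}, we obtain
\begin{equation}\label{U}
Q_k^{1/2}(\breve f_I-f_0+b_k)=H_I\Big[\sum_{i\in I}\psi_k(X_i)\{\epsilon_i+b_k(X_i)\}-kQ_k^{-1/2}b_k\Big].
\end{equation}
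Each summand has mean $Q_k^{-1/2}b_k$ and norm at most $C\delta_k^{1/2}(1+|\epsilon_i|)$. Thus the bracket has $L^a$ norm at most $C_ad_k^{1/2}$. H\"older's inequality, \eqref{emb} and \eqref{bias} give the last two bounds.
\end{proof}

\subsection{Proofs in Section \ref{sec:ga}}

\begin{proof}[Proof of Theorem \ref{thm:ga}]
Define the diagonal operators
\[
A=\mathrm{diag}\{n(1+\lambda\rho_\nu)\},\qquad\Omega=nA^{-1},\qquad T=(AQ_n^{-1})^{1/2},\qquad S=1-T^2 .
\]
The entries of $\Omega$, $T$ and $S$ lie in $[0,1]$. Put $\chi(x)=A^{-1/2}\varphi(x)$ and $u=d_N/n$. Then
\[
\|\chi(x)\|^2\le Cu,\qquad\eta^2=ud_n=nu\delta_n,\qquad u\le(\log N)^{-2},\qquad d_n\ge N^{1/p^2},
\]
where the last two bounds use the assumption on $s$. Let
\[
\Xi_j=\sum_{i\in I_j}\{\chi(X_i)\chi(X_i)^\top-A^{-1}\},\qquad\Gamma_j=T\Xi_jS .
\]
Note that $\Delta_j=T\Xi_jT$.

\emph{Step 1: an exact identity.} The summands of $\Xi_j$ have norm at most $Cu$, and their expected squares sum to an operator of norm at most $Cu$. Since $2m>1$, deleting the coordinates $\nu>N^a$ changes $\Xi_j$ by at most $1/N$ in norm, for a large fixed $a$. By \eqref{mb} and a union bound, the event
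\[
\mathcal E=\Big\{\max_j\|\Xi_j\|\le C\sqrt{u\log N}\Big\}
\]
has probability at least $1-1/N$. It depends only on the design. On $\mathcal E$ the operator norms of $\Xi_j$, $\Gamma_j$ and $\Delta_j$ are all at most $C\sqrt{u\log N}\le1/2$.

On $\mathcal E$, put $z_j=A^{1/2}\widehat f_j=(1+\Xi_j)^{-1}\sum_{i\in I_j}\chi(X_i)Y_i$. Then $Q_n^{1/2}\widetilde f_j=Tz_j$, while \eqref{post} gives $(1+\Delta_j)Q_n^{1/2}\breve f_j=T(1+\Xi_j)z_j$. Subtraction yields
\begin{equation}\label{key}
(1+\Delta_j)Q_n^{1/2}(\breve f_j-\widetilde f_j)=\Gamma_jz_j .
\end{equation}
Hence $\|\breve f_j-\widetilde f_j\|_{(n)}\asymp\|\Gamma_jz_j\|$ on $\mathcal E$.

Let $K_j$ map the error vector $\boldsymbol\epsilon_j$ of subset $j$ to $(1+\Xi_j)^{-1}\sum_{i\in I_j}\chi(X_i)\epsilon_i$. Then $K_jK_j^\top=(1+\Xi_j)^{-1}(\Omega+\Xi_j)(1+\Xi_j)^{-1}$. On $\mathcal E$, therefore,
\begin{equation}\label{K}
\|K_j\|^2\le2,\qquad\|K_jK_j^\top-\Omega\|\le C\|\Xi_j\|=o(1).
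\end{equation}
With $y=A^{1/2}f_0$ we have $\sum_{i\in I_j}\chi(X_i)f_0(X_i)=(\Omega+\Xi_j)y$, so
\begin{equation}\label{three}
\Gamma_jz_j=\Gamma_jK_j\boldsymbol\epsilon_j+\Gamma_j\Omega y+\Gamma_j\Xi_j(1+\Xi_j)^{-1}(1-\Omega)y .
\end{equation}

\emph{Step 2: the upper bound.} The operator $\Gamma_j$ is the centered sum of the terms $\psi_n(X_i)(S\chi(X_i))^\top$. Each has Hilbert--Schmidt norm at most $C\sqrt{u\delta_n}=C\eta/\sqrt n$. If $\|M\|_\HS=1$, then
\[
n\E\{\psi_n(X)^\top MS\chi(X)\}^2\le Cn\delta_n\E\|MS\chi(X)\|^2\le C\delta_n=C\eta^2/d_N .
\]
Thus \eqref{bous} gives
\begin{equation}\label{Gam}
\E\max_j\|\Gamma_j\|_\HS\le C\eta\big(1+\sqrt{(\log N)/d_N}+(\log N)/\sqrt n\big)\le C\eta .
\end{equation}
Given a design in $\mathcal E$, Gaussian concentration bounds the conditional mean of $\max_j\|\Gamma_jK_j\boldsymbol\epsilon_j\|$ by
\[
C\max_j\|\Gamma_j\|_\HS+C\sqrt{\log2s}\,\max_j\|\Gamma_j\|\le C\max_j\|\Gamma_j\|_\HS+C\eta(\log N)/\sqrt{d_n}.
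\]
So the first term of \eqref{three} contributes $O(\eta)$.

The second term is the centered sum of $\psi_n(X_i)g(X_i)$, where $g=S\Omega f_0$. Since $|g_\nu|\le|b_{n,\nu}|$, the bounds \eqref{bias} hold for $g$. We may therefore apply \eqref{bous} with $v$ and $L^2$ at most $C\kappa_n$. The expected maximum is at most $C\sqrt{\kappa_n}\log2s$, which is at most $C\eta$ by \eqref{etaid}. The same argument gives $\E\max_j\|\Delta_j\|_\HS\le C\eta$.

For the third term, $2m\le p-1\le4m$ implies
\[
\|(1-\Omega)y\|^2=n\sum_\nu\frac{(\lambda\rho_\nu)^2}{1+\lambda\rho_\nu}f_{0,\nu}^2\le Cn\delta_N\le Cd_n .
\]
On $\mathcal E$ this term thus has norm at most $Cu\sqrt{d_n}\log N=C\eta\sqrt u\log N\le C\eta$. Now apply Lemma \ref{lem:tv} and \eqref{key}, and use $\Prb(\mathcal E^c)\le1/N\le\eta$.

\emph{Step 3: the lower bound.} For $d_N\le\nu\le2d_N$, both $\Omega_\nu$ and $S_\nu$ are bounded below. Using $\|\psi_n(x)\|^2\ge c\delta_n$, we get
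\begin{align*}
\E\|\Gamma_1\Omega^{1/2}\|_\HS^2&=n\E\{\|\psi_n(X)\|^2\|\Omega^{1/2}S\chi(X)\|^2\}-\sum_\nu\frac{\Omega_\nu^2S_\nu^2}{q_{n,\nu}}\\
&\ge c\delta_n\sum_\nu\Omega_\nu^2S_\nu^2-C\delta_n\ge c\eta^2 .
\end{align*}
By \eqref{four}, $\E\|\Gamma_1\Omega^{1/2}\|_\HS^4\le C\eta^4$. Paley--Zygmund, \eqref{Gam} and Markov's inequality now show that, with probability bounded below, $\mathcal E$ holds together with $\|\Gamma_1\Omega^{1/2}\|_\HS\ge c\eta$ and $\|\Gamma_1\|_\HS\le C\eta$. For such designs, \eqref{K} gives $\|\Gamma_1K_1\|_\HS\ge c\eta/2$.

Condition on one of these designs. The vector $\Gamma_1K_1\boldsymbol\epsilon_1$ is centered Gaussian, so by Paley--Zygmund its norm exceeds $c\eta/4$ with probability at least $1/12$. The other terms of \eqref{three} form a fixed vector $a$. Since $\max(\|a+w\|,\|a-w\|)\ge\|w\|$ for all $w$, symmetry gives $\|\Gamma_1z_1\|\ge c\eta/4$ with probability at least $1/24$. Finish with \eqref{key} and Lemma \ref{lem:tv}.
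\end{proof}

\subsection{Proofs in Section \ref{sec:mean}}

We compare both $\for$ and $\bar f$ with
\[
f^\circ=f_0-b_N+G,\qquad G=Q_N^{-1}\sum_{i=1}^N\epsilon_i\varphi(X_i).
\]

\begin{Lemma}\label{lem:or}
$\E\|\for-f^\circ\|_{(N)}^2\le C\kappa_N$.
\end{Lemma}

\begin{proof}
Let $U_1=\sum_i\epsilon_i\psi_N(X_i)$, and let $U_2$ be the centered sum of $\psi_N(X_i)b_N(X_i)$. By \eqref{U}, $Q_N^{1/2}(\for-f^\circ)=H(U_2-\Delta U_1)$. Given the design, $U_1$ has covariance $NQ_N^{-1}+\Delta$. Hence
\[
\E\|H\Delta U_1\|^2\le\E\{\|H\|^2\|\Delta\|_\HS^2(1+\|\Delta\|)\}\le C\kappa_N .
\]
By \eqref{four} and \eqref{bias},
\[
\E\|U_2\|^4\le C(N\delta_N\|b_N\|_2^2)^2+CN\delta_N^2\|b_N\|_\infty^2\|b_N\|_2^2\le C\kappa_N^2 .
\]
Cauchy--Schwarz and Lemma \ref{lem:mom} complete the proof.
\end{proof}

Put $e_i=f_0-\breve f^{-i}$. Definition \eqref{agg} gives the exact representation
\begin{equation}\label{rep}
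Q_N(\bar f-f^\circ)=\sum_{i=1}^N\{\varphi(X_i)e_i(X_i)-e_i\}.
\end{equation}

\begin{Lemma}\label{lem:loo}
Let $w$ be a bounded function with values in a separable Hilbert space, and put $L_i(g)=w(X_i)g(X_i)-\int wg\,d\pi$. Then
\[
\E\Big\|\sum_{i=1}^NL_i(e_i)\Big\|^2\le CN\min\Big\{\delta_n\sup_x\|w(x)\|^2,\ \kappa_n\int\|w\|^2d\pi\Big\}.
\]
\end{Lemma}

\begin{proof}
Denote the minimum by $\gamma$. If a random function $g$ does not depend on observation $i$, then $L_i(g)$ has mean zero given the other observations, and
\begin{equation}\label{Li}
\E\|L_i(g)\|^2\le\min\Big\{\E\|g\|_2^2\sup_x\|w(x)\|^2,\ \E\|g\|_\infty^2\int\|w\|^2d\pi\Big\}.
\end{equation}
So terms from different subsets are uncorrelated, and Lemma \ref{lem:mom} gives $\E\|L_i(e_i)\|^2\le C\gamma$.

For distinct $i,l\in I_j$, put $e_{il}=f_0-\breve f_{I_j\setminus\{i,l\}}$. Integrating first over observation $l$ gives $\E\langle L_i(e_{il}),L_l(e_l)\rangle=0$. Integrating first over observation $i$ gives $\E\langle L_i(e_i-e_{il}),L_l(e_{il})\rangle=0$. Therefore, by Cauchy--Schwarz and exchangeability,
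\[
\E\langle L_i(e_i),L_l(e_l)\rangle=\E\langle L_i(e_i-e_{il}),L_l(e_l-e_{il})\rangle\le\E\|L_i(e_i-e_{il})\|^2 .
\]
By \eqref{upd},
\[
\|e_i-e_{il}\|_{(n)}\le C\delta_n^{1/2}\|H_{I_j\setminus\{i\}}\|\,(|\epsilon_l|+\|e_{il}\|_\infty),
\]
so $\E\|e_i-e_{il}\|_{(n)}^2\le C\delta_n$. By \eqref{emb}, it follows that $\E\|e_i-e_{il}\|_2^2\le C\delta_n/n$ and $\E\|e_i-e_{il}\|_\infty^2\le C\kappa_n/n$. By \eqref{Li}, each of the fewer than $Nn$ cross terms is at most $C\gamma/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
(a) Apply Lemma \ref{lem:loo} to \eqref{rep}, first with $w=\psi_N$. Then apply it with $w=\sum_\nu F_\nu\varphi_\nu/q_{N,\nu}$, for which $\int w^2d\pi\le\theta_F^2/N$. This gives
\begin{equation}\label{circ}
\E\|\bar f-f^\circ\|_{(N)}^2\le C\eta^2,\qquad\E|F(\bar f-f^\circ)|^2\le C\kappa_n\theta_F^2 .
\end{equation}
We have $|F(g)|\le\theta_F\|g\|_{(N)}$ and $\kappa_N\le\kappa_n\le\eta^2$, so Lemma \ref{lem:or} yields the first two claims. The third follows from the first, \eqref{emb} and Lemma \ref{lem:mom}.

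(b) Write $v_i=\Sigma_j(X_i,X_i)$ for $i\in I_j$. By \eqref{loo},
\[
\bar f-\breve f_{N,\lambda}=\sum_jQ_N^{-1}\mathcal K_j,\qquad\mathcal K_j=\sum_{i\in I_j}r_i\{v_i\varphi(X_i)-\Sigma_j(X_i,\cdot)\}.
\]
We have $\E r_i^4\le C$ and
\[
v_i\le C\delta_n\|H_j\|,\qquad\|Q_N^{-1}\varphi(x)\|^2\le C\delta_N/N,\qquad\|\Sigma_j(x,\cdot)\|_2^2\le C\|H_j\|^2\delta_n/n .
\]
The triangle inequality gives $s\E\|Q_N^{-1}\mathcal K_1\|_2^2\le C(\kappa_n\delta_N+\delta_n/N)\le C\delta_N$. As the $\mathcal K_j$ are independent, the variance of $\bar f-\breve f_{N,\lambda}$ is $O(\delta_N)$.

To compute its mean, fix $i\in I_1$ and let the superscript $-$ refer to $I_1\setminus\{i\}$. Put $v^-(x)=\Sigma^-(x,x)$. The rank-one inversion formula gives $\Sigma_1(X_i,\cdot)=\Sigma^-(X_i,\cdot)/(1+v^-(X_i))$. Let $\bar e$ be the conditional mean of $e_i$ given the design, and put $y=\bar e/(1+v^-)$. Integrating over the errors and then over $X_i$ shows that
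\[
\E(\bar f-\breve f_{N,\lambda})=NQ_N^{-1}\mathfrak b,\qquad\mathfrak b=\E(v^-y-\Sigma^-y).
\]
Here $v^-y$ is a pointwise product, and $\Sigma^-$ acts as an operator. Since $\|v^-\|_\infty\le C\delta_n\|H^-\|$ and $\|\Sigma^-\|\le\|H^-\|/n$, Lemma \ref{lem:mom} gives $\|\mathfrak b\|_2\le C\delta_n^{3/2}$. With (a), this proves the upper bound.

For the lower bound, take $\nu=\lceil d_n\rceil$ and $f_0=B\nu^{-(p-1)/2}\varphi_\nu$. Then $b_n=b_{n,\nu}\varphi_\nu$ with $b_{n,\nu}\asymp\delta_n^{1/2}$. Also $\bar e=\Sigma^-\Lambda_nf_0$, whence
\[
\|\bar e-b_n\|_2=\|Q_n^{-1/2}(H^--1)Q_n^{1/2}b_n\|\le C\delta_n^{1/2}\|H^-\|\|\Delta^-\| .
\]
The function $t=v^-/(1+v^-)$ is nonnegative. For large $n$, it is everywhere at least $c\delta_n$ on the event $\|\Delta^-\|\le1/2$, whose probability tends to one. Thus, for $n\ge n_0$,
\[
\mathfrak b_\nu\ge b_{n,\nu}\,\E\!\int t\varphi_\nu^2\,d\pi-C\delta_n^{3/2}\kappa_n^{1/2}-C\delta_n^{1/2}/n\ge c\delta_n^{3/2}.
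\]
As $N/q_{N,\nu}\ge c$, part (a) shows that the risk at this $f_0$ is at least $c\delta_n^3-C\delta_N$. The maximal risk of any estimator is at least $c\delta_N$. This is Assouad's lemma \cite[Section 2.7]{Tsy} applied to the coefficient cube $\{\pm cN^{-1/2}\}^{\lfloor d_N\rfloor}\subset\cF$. The two bounds together prove (b).
\end{proof}

\subsection{Proofs in Section \ref{sec:tv}}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Part (a) follows from Lemmas \ref{lem:tv} and \ref{lem:mom} and Theorem \ref{thm:mean}(a).

For (b), no moment assumption on the $g_j$ is available, so we argue in probability. We combine a hypercube of alternatives with a randomization in the manner of Le Cam. Put
\[
\xi(x)=N^{-1/2}(\varphi_\nu(x))_{\nu\le d_N},\qquad\mathcal Pg=N^{-1/2}(q_{N,\nu}g_\nu)_{\nu\le d_N}.
\]
Then $\|\xi(x)\|^2\asymp\delta_N$ uniformly in $x$, and $\|\mathcal Pg\|\le C\sqrt N\|g\|_2$. Up to a nonrandom vector depending on $f_0$, $\mathcal P(\widehat g-f^\circ)$ equals $\sum_jV_j$, where
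\begin{equation}\label{V}
V_j=\Big\{\mathcal Pg_j(\D_j)-\sum_{i\in I_j}\xi(X_i)Y_i\Big\}+\sum_{i\in I_j}\xi(X_i)f_0(X_i).
\end{equation}
The term in braces is a function of $\D_j$ alone. Let $d=\lfloor d_n\rfloor$. For $\vartheta\in\{\pm B/\sqrt n\}^d$, the function $f_\vartheta=\sum_{\nu\le d}\vartheta_\nu\varphi_\nu$ belongs to $\cF$. Write $\Prb_\vartheta$ for the corresponding law of the data.

\emph{Step 1: one subset.} We claim that there are a constant $a_0>0$ and a number $r\asymp\eta/\sqrt s$, neither depending on the rule, such that
\begin{equation}\label{claim}
2^{-d}\sum_\vartheta\Prb_\vartheta\big(\|V_j-\mu(\vartheta)\|\ge r\big)\ge a_0
\end{equation}
for every $j$ and every choice of vectors $\mu(\vartheta)$.

First let $g\ne0$ be a fixed function in the span of $\varphi_1,\dots,\varphi_d$. Put $U_g=\sum_{i\in I_j}\xi(X_i)g(X_i)$, and let $U_g'$ be an independent copy. By Bessel's inequality,
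\[
\E\|U_g-U_g'\|^2\ge2n(c\delta_N-1/N)\|g\|_2^2\ge cn\delta_N\|g\|_2^2 .
\]
Since $\|g\|_\infty^2\le Cd\|g\|_2^2$ and $d\le n$, \eqref{four} gives $\E\|U_g-U_g'\|^4\le C(n\delta_N\|g\|_2^2)^2$. Paley--Zygmund and the triangle inequality then provide constants $c_0,c_1>0$ with
\begin{equation}\label{anti}
\Prb\big(\|U_g-\mu\|\ge c_1\sqrt{n\delta_N}\,\|g\|_2\big)\ge c_0\quad\text{for every vector }\mu .
\end{equation}

Let $\Psi$ be the $n\times d$ matrix $(\varphi_\nu(X_i))_{i\in I_j,\nu\le d}$. Since $p>2$, we have $\E\|\Psi^\top\Psi-n\|_\HS^2\le Cnd^2\le Cn^2$. Fix a constant $L$ so large that the event $\mathcal G=\{\|\Psi\|^2\le Ln\}$ has probability at least $1-c_0/2$.

We now couple two parameters to the same data. Independently of the design, draw $\vartheta$ uniformly and set $Z=\vartheta+(Ln)^{-1/2}\zeta$, with $\zeta$ standard normal in $\mathbb R^d$. Then draw $\vartheta'$ from the conditional law of $\vartheta$ given $Z$, conditionally independently of $\vartheta$. On $\mathcal G$, define the responses by
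\[
Y=\Psi Z+\{1-\Psi\Psi^\top/(Ln)\}^{1/2}\zeta',
\]
with $\zeta'$ an independent standard normal vector. Given $\vartheta$ and a design in $\mathcal G$, the law of $Y$ is $N(\Psi\vartheta,1)$. The pair $(\vartheta',Z)$ has the same law as $(\vartheta,Z)$, so the same statement holds for $\vartheta'$.

Evaluate \eqref{V} on these data, once with $f_0=f_\vartheta$ and once with $f_0=f_{\vartheta'}$. The terms in braces cancel in the difference. Hence twice the left side of \eqref{claim} is at least
\begin{equation}\label{two}
\Prb\big(\mathcal G\cap\{\|U_g-\mu(\vartheta)+\mu(\vartheta')\|\ge2r\}\big),\qquad g=f_\vartheta-f_{\vartheta'} .
\end{equation}
Each coordinate of $\vartheta$ differs from that of $\vartheta'$ with a probability $\varpi>0$ that depends only on $LB^2$. So, with probability at least $\varpi/2$, at least $\varpi d/2$ coordinates differ, and then $n\|g\|_2^2\ge2B^2\varpi d$. Take $2r=c_1B\sqrt{2\varpi d\delta_N}$. Because $(\vartheta,\vartheta')$ is independent of the design, \eqref{anti} applies conditionally on this pair. It bounds \eqref{two} below by $(\varpi/2)(c_0/2)$. Finally, $d\delta_N\asymp\eta^2/s$, which proves the claim.

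\emph{Step 2: all subsets.} Under $\Prb_\vartheta$, let $(V_j')_j$ be an independent copy of $(V_j)_j$. Conditioning on $V_j'$ gives
\[
\Prb_\vartheta(\|V_j-V_j'\|\ge r)\ge\inf_\mu\Prb_\vartheta(\|V_j-\mu\|\ge r).
\]
Sum over $j$ and use \eqref{claim}. There is then a $\vartheta$ with $\sum_j\Prb_\vartheta(\|V_j-V_j'\|\ge r)\ge a_0s$. Fix $f_0=f_\vartheta$. With probability at least $a_0/2$, at least $a_0s/2$ of these events occur, and then $\sum_j\|V_j-V_j'\|^2\ge c\eta^2$.

The differences $V_j-V_j'$ are independent and symmetric, so multiplying them by independent random signs does not change their joint law. Apply \eqref{four} and Paley--Zygmund to the signs. This gives $\|\sum_j(V_j-V_j')\|\ge c\eta$ with probability at least $a_0/32$. This sum is the difference of two independent copies of $\mathcal P(\widehat g-f^\circ)$. Therefore
\[
\Prb\big(\sqrt N\|\widehat g-f^\circ\|_2\ge c\eta\big)\ge a_0/64 .
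\]

\emph{Step 3: passage to the oracle.} By Lemma \ref{lem:or} and \eqref{etaid}, $N\E\|\for-f^\circ\|_2^2\le C\eta^2s^{-(p-1)/p}$. For a large constant $s_0$, Markov's inequality gives the first part of \eqref{lb}. The second part follows from Lemma \ref{lem:tv}, \eqref{emb} and $\Prb(\|\Delta\|>1/2)\to0$.
\end{proof}

\subsection{Proofs in Sections \ref{sec:strong}--\ref{sec:lin}}

By Lemmas \ref{lem:tv} and \ref{lem:mom}, the oracle posterior is within $o_P(1)$ of the law of $\for+W_N$ in total variation, uniformly in $f_0$. We use the latter law to compute posterior masses. Given the design,
\begin{equation}\label{G}
Q_N^{1/2}G\sim N(0,\,NQ_N^{-1}+\Delta),\qquad\text{and}\qquad\|\Delta\|=o_P(1).
\end{equation}
Put $x_\nu=N/q_{N,\nu}$ and $\zeta_l=\sum_\nu x_\nu^l$. By \eqref{q}, each of $\zeta_1$, $\zeta_2$ and $\zeta_1-\zeta_2$ is of order $d_N$.

We also need three bias bounds. Put $t_\nu=\nu/d_N$. For fixed $f_0\in\cF$, \eqref{q} gives
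\begin{equation}\label{small}
\begin{aligned}
\|b_N\|_2^2/\delta_N&\le C\sum_\nu\min(1,t_\nu)^{4m}\,t_\nu^{1-p}\,\nu^{p-1}f_{0,\nu}^2\to0,\\
N\|b_N\|_\omega^2&\le C\sum_\nu\min(1,t_\nu)^{4m}\,t_\nu^{-p}\,\nu^{p-1}f_{0,\nu}^2\to0,\\
\|b_N\|_{(N)}^2&\le C\sum_\nu\min(1,t_\nu)^{4m}(1+t_\nu^{-p})\,\nu^pf_{0,\nu}^2\to0,
\end{aligned}
\end{equation}
the last provided that $\sum\nu^pf_{0,\nu}^2<\infty$. The limits follow by dominated convergence, since $\beta<2m$ means $4m>p$.

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Lyapunov's theorem shows that $(N\|W_N\|_2^2-\zeta_1)/\sqrt{2\zeta_2}$ converges in law to $N(0,1)$. Hence
\[
Nr_N(\alpha)^2=\zeta_1+\sqrt{2\zeta_2}\,(z_\alpha+o(1)).
\]
By \eqref{G}, $N\|G\|_2^2$ has conditional mean $\zeta_2+o_P(d_N)$ and conditional variance $O_P(d_N)$. If $n\to\infty$, then \eqref{circ} gives $N\|\bar f-f^\circ\|_2^2=O_P(d_N\delta_n)=o_P(d_N)$. With \eqref{small}, we obtain $N\|\bar f-f_0\|_2^2=\zeta_2+o_P(d_N)$. Since $\zeta_1-\zeta_2\asymp d_N$, this proves (a).

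For a fixed $g\in L^2(\pi)$, the cross term $2N\langle W_N,g\rangle$ has variance at most $4N\|g\|_2^2$. It is therefore negligible against $\sqrt{\zeta_2}+N\|g\|_2^2$, uniformly in $g$. Consequently, uniformly in $g$,
\[
P\big(\|W_N+g\|_2\le r_N(\alpha)\big)=\Phi\big(z_\alpha-N\|g\|_2^2/\sqrt{2\zeta_2}\big)+o(1).
\]
Now $\eta^2/\sqrt{\zeta_2}\asymp N^{1/(2p)}n^{-(p-1)/p}$. This tends to zero under the assumption of (b), and is bounded below under the assumption of (c). For (b), take $g=\for-\bar f$ and use Theorem \ref{thm:mean}(a). For (c), take $g=\for-\widehat g$ and use \eqref{lb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
For each $\nu$ we have $x_\nu\uparrow1$ or, in any case, $x_\nu\le1$ and $x_\nu\to1$. Both $N\|W_N\|_\omega^2$ and $N\|G\|_\omega^2$ therefore converge in law to $\sum_\nu\omega_\nu Z_\nu^2$. Indeed, finitely many coordinates converge by the central limit theorem, and the coordinates beyond $K$ contribute at most $\sum_{\nu>K}\omega_\nu$ in expectation. The limit has a continuous distribution function that is strictly increasing on $(0,\infty)$, so $N$ times the squared radius converges to its $(1-\alpha)$-quantile.

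Apply Theorem \ref{thm:mean}(a) and \eqref{circ} to each coordinate functional. This gives
\[
N\E\|\bar f-\for\|_\omega^2+N\E\|\bar f-f^\circ\|_\omega^2\le C\kappa_n\sum_\nu\omega_\nu\to0 .
\]
Together with \eqref{small}, this proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
By Theorem \ref{thm:mean}(a), $F(\bar f-\for)=o_P(\theta_F)$. Since $F(W_N)\sim N(0,\theta_F^2)$, the posterior mass tends to $1-\alpha$.

By \eqref{circ}, \eqref{small} and $|F(b_N)|\le\theta_F\|b_N\|_{(N)}$, we have $F(\bar f-f_0)=F(G)+o_P(\theta_F)$. By \eqref{G}, $F(G)/\theta_F$ is conditionally centered normal with variance
\[
\frac{\sum_\nu F_\nu^2x_\nu^2}{\sum_\nu F_\nu^2x_\nu}+o_P(1).
\]
The ratio is at most one. When $\sum F_\nu^2<\infty$, it tends to one by dominated convergence.
\end{proof}

\end{document}
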